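\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmpl}[thm]{Example}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Mean}{M}
\DeclareMathOperator{\Samuel}{S}
\DeclareMathOperator{\RUCB}{RUCB}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Concentration of invariant means without martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schneider's concentration inequality for convolution products of invariant means along a chain of subgroups of a topological group. The argument applies Hoeffding's lemma to one mean at a time and needs no conditional expectations on the Samuel compactification. It improves the exponent by a factor of four, which is best possible, and it allows the mean on the largest group of the chain to be arbitrary.
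\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Since the work of Gromov and Milman~\cite{GromovMilman}, concentration of measure has been a standard tool for showing that a topological group is \emph{extremely amenable}, that is, has a fixed point in each non-empty compact Hausdorff space on which it acts continuously. The necessary estimates often come from a chain of subgroups. This approach began with Maurey's treatment of the symmetric groups~\cite{maurey}, was extended to finite metric spaces by Schechtman~\cite{schechtman}, and led to an inequality of Milman and Schechtman for Haar measures on compact groups~\cite[I, Theorem~7.12(i)]{MilmanSchechtman}. Schneider~\cite[Theorem~1.1]{Schneider} dispensed with compactness by passing from Haar measures to invariant means. From his inequality he derived a criterion for extreme amenability~\cite[Theorem~4.12]{Schneider}, which he applied to groups of units in von Neumann's continuous rings.

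The aim of this note is to prove Schneider's inequality directly from the definition of the convolution product. For a topological group $G$, write $\Mean(G)$ for the set of means on its bounded right-uniformly continuous functions, and $\hat{\mu}$ for the probability measure that represents $\mu \in \Mean(G)$ on the Samuel compactification $\Samuel(G)$ (see Section~\ref{section:means}). Given subgroups $\{e\} = G_{0} \leq \ldots \leq G_{n} = G$ and a bounded, continuous, right-invariant pseudo-metric $d$ on $G$, put
\begin{equation}\label{eq:length}
	c_{i} \, \defeq \, \sup_{g \in G} \, \sup_{x,y \in G_{i}} \, \inf_{h \in G_{i-1}} d(gx,gyh), \qquad \ell \, \defeq \, \bigl( c_{1}^{2} + \ldots + c_{n}^{2} \bigr)^{1/2} .
\end{equation}
Thus $\ell$ is the quantity $\ell(G_{0},\ldots,G_{n};d)$ of~\cite[Definition~4.6]{Schneider}.

\begin{thm}[Theorem~\ref{theorem:concentration}]\label{theorem:main}
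Let $G_{0},\ldots,G_{n}$, $d$ and $\ell$ be as above. Let $\nu_{i} \in \Mean(G_{i})$ for $1 \leq i \leq n$, suppose that $\nu_{i}$ is $G_{i}$-left-invariant whenever $i<n$, and put $\mu \defeq \nu_{n} \cdots \nu_{1}$. If $f \colon G \to \R$ is $1$-Lipschitz with respect to $d$ and $\epsilon > 0$, then\footnote{For $\ell = 0$, the right-hand side is to be read as $0$.}
\begin{displaymath}
	\hat{\mu}\bigl(\{ \xi \in \Samuel(G) \mid \lvert \xi(f) - \mu(f) \rvert \geq \epsilon \}\bigr) \, \leq \, 2\exp\left( -\tfrac{2\epsilon^{2}}{\ell^{2}} \right) .
\end{displaymath}
\end{thm}

This contains~\cite[Theorem~1.1]{Schneider}, where $\nu_{n}$ is also assumed invariant and the bound is $2\exp(-\epsilon^{2}/(2\ell^{2}))$. In particular, it can replace that theorem in the applications of~\cite{Schneider}, which we do not revisit. The constant in our exponent is optimal (Example~\ref{example:cube}).

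The only earlier proof known to us is the original one, which applies Azuma's martingale inequality~\cite{azuma} on the probability space $(\Samuel(G),\hat{\mu})$. To this end, it builds a filtration from the Samuel compactifications of the uniform spaces $G/G_{i}$. Its main step identifies the resulting conditional expectations with convolution operators, using regularity of push-forward measures and Urysohn's lemma~\cite[Lemmas~4.2 and~4.3]{Schneider}. Our observation is that this whole construction can be omitted. By definition, $\mu$ is a composition of positive operators followed by evaluation at $e$, and an exponential moment bound can be passed through these operators one by one, pointwise on $G$. The measure $\hat{\mu}$ enters only at the end, through Markov's inequality.

The ingredients themselves are known. The successive averages of $f$ that we use, and their elementary properties, appear in~\cite[Lemmas~3.5, 3.9, 4.4, and proof of Theorem~4.8]{Schneider}. The estimate for a single mean is Hoeffding's lemma~\cite{hoeffding}, with its textbook proof~\cite[Lemma~2.2]{BLM}. Iterating that lemma is also how Azuma's inequality is proved, and the factor four is the usual gain from McDiarmid's method of bounded differences~\cite{mcdiarmid}. Exponential moments have been iterated through operators preserving Lipschitz functions in the theory of Markov chains~\cite{DGW,ollivier}, and a measure-free form of Hoeffding's inequality was given by Vovk~\cite{vovk}. We prove all the estimates that we use.

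Section~\ref{section:means} recalls means and their convolution. Section~\ref{section:concentration} contains the proof of Theorem~\ref{theorem:main} and the example showing its sharpness.

\section{Means and convolution operators}\label{section:means}

We begin by fixing notation, which agrees with that of~\cite{Schneider}; a general reference is~\cite[Chapter~2]{AnalysisOnSemigroups}.

Let $G$ be a topological group with neutral element $e$. Subgroups always carry the relative topology. For $g \in G$, let $\lambda_{g} \colon G \to G, \, x \mapsto gx$. The bounded functions $f \colon G \to \R$ with $\Vert f \circ \lambda_{g} - f \Vert_{\infty} \to 0$ as $g \to e$ form a unital Banach algebra $\RUCB(G)$. If $f \in \RUCB(G)$, then $\exp(f)$ and all $f \circ \lambda_{g}$ belong to $\RUCB(G)$, and $f\vert_{H} \in \RUCB(H)$ for every $H \leq G$.

Let $\Delta(G)$ be the set of bounded, continuous pseudo-metrics $d$ on $G$ that are right-invariant, i.e., satisfy $d(xg,yg) = d(x,y)$ for all $g,x,y \in G$. For $d \in \Delta(G)$, let $\Lip_{1}(G,d)$ be the set of real-valued $1$-Lipschitz functions on $(G,d)$. Every such function $f$ is bounded and satisfies $\Vert f \circ \lambda_{g} - f \Vert_{\infty} \leq d(g,e)$, so it lies in $\RUCB(G)$.

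A \emph{mean} on $G$ is a positive linear form $\mu$ on $\RUCB(G)$ with $\mu(1) = 1$. It satisfies $\lvert \mu(f) \rvert \leq \Vert f \Vert_{\infty}$ for all $f \in \RUCB(G)$, and it is called \emph{$G$-left-invariant} if $\mu(f \circ \lambda_{g}) = \mu(f)$ for all $f \in \RUCB(G)$ and $g \in G$. The \emph{Samuel compactification} $\Samuel(G)$ is the weak-$\ast$ compact space of multiplicative means. The measure $\hat{\mu}$ associated with $\mu \in \Mean(G)$ is the regular Borel probability measure on $\Samuel(G)$ determined by $\int \xi(f) \, \mathrm{d}\hat{\mu}(\xi) = \mu(f)$ for all $f \in \RUCB(G)$. Each $\xi \in \Samuel(G)$ is a continuous unital algebra homomorphism, so $\xi(\exp(f)) = \exp(\xi(f))$. Hence
\begin{equation}\label{eq:measure}
	\int \exp(\xi(f)) \, \mathrm{d}\hat{\mu}(\xi) \, = \, \mu(\exp(f)) \qquad (f \in \RUCB(G)) .
\end{equation}

For $H \leq G$ and $\nu \in \Mean(H)$, define
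\begin{displaymath}
	(\Phi_{\nu}f)(g) \, \defeq \, \nu\bigl( (f \circ \lambda_{g})\vert_{H} \bigr) \qquad (f \in \RUCB(G), \ g \in G) .
\end{displaymath}
For all $x,y \in G$, we have
\begin{equation}\label{eq:contraction}
	\lvert (\Phi_{\nu}f)(x) - (\Phi_{\nu}f)(y) \rvert \, \leq \, \sup\nolimits_{h \in H} \lvert f(xh) - f(yh) \rvert .
\end{equation}
Taking $y = gx$ shows that $\Phi_{\nu}$ maps $\RUCB(G)$ into itself, and this operator is clearly linear and positive. One regards $\nu$ as the mean $f \mapsto \nu(f\vert_{H}) = (\Phi_{\nu}f)(e)$ on $G$, and the \emph{convolution product} of means is defined by $\mu\nu \defeq \mu \circ \Phi_{\nu}$. So, for means $\nu_{1},\ldots,\nu_{n}$ on subgroups of $G$,
\begin{equation}\label{eq:product}
	(\nu_{n} \cdots \nu_{1})(f) \, = \, (\Phi_{\nu_{n}} \cdots \Phi_{\nu_{1}} f)(e) \qquad (f \in \RUCB(G)) .
\end{equation}

A function $f \colon G \to \R$ is \emph{$H$-right-invariant} if $f(gh) = f(g)$ for all $g \in G$ and $h \in H$.

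\begin{lem}\label{lemma:averages}
Let $H \leq G$, $\nu \in \Mean(H)$, $d \in \Delta(G)$ and $f \in \Lip_{1}(G,d)$. Then $\Phi_{\nu}f \in \Lip_{1}(G,d)$. If $\nu$ is $H$-left-invariant, then $\Phi_{\nu}f$ is $H$-right-invariant.
\end{lem}

\begin{proof}
The first claim follows from~\eqref{eq:contraction}, as $d(xh,yh) = d(x,y)$. The second holds because $(f \circ \lambda_{gh})\vert_{H} = (f \circ \lambda_{g})\vert_{H} \circ \lambda_{h}$ for $g \in G$ and $h \in H$.
\end{proof}

\section{Concentration of invariant means}\label{section:concentration}

The usual proof of Hoeffding's lemma makes no use of countable additivity, so it applies to means.

\begin{lem}[Hoeffding~\cite{hoeffding}]\label{lemma:hoeffding}
Let $H$ be a topological group, $\nu \in \Mean(H)$, $u \in \RUCB(H)$ and $c \geq \sup u - \inf u$. Then, for every $t \in \R$,
\begin{displaymath}
	\nu(\exp(tu)) \, \leq \, \exp\left( t\nu(u) + \tfrac{t^{2}c^{2}}{8} \right) .
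\end{displaymath}
\end{lem}

\begin{proof}
Adding a constant to $u$ multiplies both sides by the same factor, so we may assume that $\lvert u \rvert \leq c/2$. The function $t \mapsto \nu(\exp(tu)) = \sum_{k \geq 0} \nu(u^{k})t^{k}/k!$ is strictly positive and can be differentiated termwise. Its logarithm $\psi$ satisfies $\psi(0) = 0$, $\psi'(0) = \nu(u)$, and
\begin{displaymath}
	\psi''(t) \, = \, \frac{\nu(u^{2}\exp(tu))}{\nu(\exp(tu))} - \psi'(t)^{2} \, \leq \, \frac{c^{2}}{4} \qquad (t \in \R) .
\end{displaymath}
By Taylor's theorem, $\psi(t) \leq t\nu(u) + t^{2}c^{2}/8$.
\end{proof}

We can now prove Theorem~\ref{theorem:main}, together with the underlying bound on exponential moments.

\begin{thm}\label{theorem:concentration}
Let $G$ be a topological group, let $\{e\} = G_{0} \leq \ldots \leq G_{n} = G$ and $d \in \Delta(G)$, and define $\ell$ by~\eqref{eq:length}. Let $\nu_{i} \in \Mean(G_{i})$ for $1 \leq i \leq n$, with $\nu_{i}$ being $G_{i}$-left-invariant whenever $i<n$, and put $\mu \defeq \nu_{n} \cdots \nu_{1}$. Then every $f \in \Lip_{1}(G,d)$ satisfies
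\begin{itemize}
	\item[$(\mathrm{a})$] $\mu(\exp(tf)) \leq \exp\bigl( t\mu(f) + t^{2}\ell^{2}/8 \bigr)$ for all $t \in \R$,
	\item[$(\mathrm{b})$] $\hat{\mu}(\{ \xi \in \Samuel(G) \mid \lvert \xi(f) - \mu(f) \rvert \geq \epsilon \}) \leq 2\exp(-2\epsilon^{2}/\ell^{2})$ for all $\epsilon > 0$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Put $f_{0} \defeq f$ and $f_{i} \defeq \Phi_{\nu_{i}}f_{i-1}$ for $1 \leq i \leq n$. By Lemma~\ref{lemma:averages}, each $f_{i-1}$ is $1$-Lipschitz and $G_{i-1}$-right-invariant. So, for $g \in G$, $x,y \in G_{i}$ and $h \in G_{i-1}$,
\begin{displaymath}
	f_{i-1}(gx) - f_{i-1}(gy) \, = \, f_{i-1}(gx) - f_{i-1}(gyh) \, \leq \, d(gx,gyh) .
\end{displaymath}
Taking the infimum over $h$, we see that $u \defeq (f_{i-1} \circ \lambda_{g})\vert_{G_{i}}$ satisfies $\sup u - \inf u \leq c_{i}$. Lemma~\ref{lemma:hoeffding}, applied to $\nu_{i}$ and this function $u$ for each $g \in G$, gives
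\begin{displaymath}
	\Phi_{\nu_{i}}\exp(tf_{i-1}) \, \leq \, \exp\bigl( t^{2}c_{i}^{2}/8 \bigr) \exp(tf_{i}) \qquad (1 \leq i \leq n)
\end{displaymath}
pointwise on $G$. As the operators $\Phi_{\nu_{i}}$ are linear and positive, these $n$ inequalities combine to
\begin{displaymath}
	\Phi_{\nu_{n}} \cdots \Phi_{\nu_{1}}\exp(tf) \, \leq \, \exp\bigl( t^{2}\ell^{2}/8 \bigr) \exp(tf_{n}) .
\end{displaymath}
By~\eqref{eq:product}, evaluation at $e$ yields~(a).

(b) Consider the closed set $A \defeq \{ \xi \in \Samuel(G) \mid \xi(f) - \mu(f) \geq \epsilon \}$. For every $t>0$, Markov's inequality and~\eqref{eq:measure} give
\begin{displaymath}
	\hat{\mu}(A) \, \leq \, \exp(-t\epsilon - t\mu(f)) \, \mu(\exp(tf)) \, \stackrel{(\mathrm{a})}{\leq} \, \exp\bigl( -t\epsilon + t^{2}\ell^{2}/8 \bigr) .
\end{displaymath}
Choosing $t = 4\epsilon/\ell^{2}$, or letting $t \to \infty$ if $\ell = 0$, we obtain $\hat{\mu}(A) \leq \exp(-2\epsilon^{2}/\ell^{2})$. Adding the same estimate for $-f$ proves~(b).
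\end{proof}

The classical example of the discrete cube shows that the exponent cannot be improved, and that the remaining invariance assumption cannot be dropped.

\begin{exmpl}\label{example:cube}
Let $G \defeq (\Z/2\Z)^{n}$ with the unnormalized Hamming metric $d$, let $G_{i}$ consist of the vectors supported on the first $i$ coordinates, and let $f \defeq d(\,\cdot\,,0)$. Then $\Samuel(G) = G$ and $c_{1} = \ldots = c_{n} = 1$, so $\ell^{2} = n$.

If each $\nu_{i}$ is the uniform distribution on $G_{i}$, then $\mu$ is uniform on $G$. Fix $s>0$ and take $\epsilon = s\sqrt{n}$. By the central limit theorem, the left-hand side of Theorem~\ref{theorem:concentration}(b) converges to $\mathbb{P}(\lvert Z \rvert \geq 2s)$ as $n \to \infty$, where $Z$ is a standard normal variable. Since $s^{-2}\log \mathbb{P}(\lvert Z \rvert \geq 2s) \to -2$ as $s \to \infty$, no bound $C\exp(-\kappa\epsilon^{2}/\ell^{2})$ can hold with absolute constants $C$ and $\kappa > 2$.

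If instead $\nu_{1},\ldots,\nu_{n-1}$ are the point mass at $0$ and $\nu_{n}$ is uniform on the two constant vectors, then $\lvert f - \mu(f) \rvert = n/2$ almost surely. For $\epsilon = n/2$ and $n \geq 2$, this violates the bound $2\exp(-n/2)$.
\end{exmpl}

\begin{thebibliography}{99}

\bibitem{azuma} K.~Azuma, \emph{Weighted sums of certain dependent random variables}, T\^ohoku Math. J. (2) \textbf{19} (1967), 357--367.

\bibitem{AnalysisOnSemigroups} J.~F. Berglund, H.~D. Junghenn, and P.~Milnes, \emph{Analysis on semigroups}, Wiley, New York, 1989.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration inequalities: a nonasymptotic theory of independence}, Oxford University Press, Oxford, 2013.

\bibitem{DGW} H.~Djellout, A.~Guillin, and L.~Wu, \emph{Transportation cost-information inequalities and applications to random dynamical systems and diffusions}, Ann. Probab. \textbf{32} (2004), 2702--2732.

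\bibitem{GromovMilman} M.~Gromov and V.~D. Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. \textbf{105} (1983), 843--854.

\bibitem{hoeffding} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{maurey} B.~Maurey, \emph{Construction de suites sym\'etriques}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{288} (1979), A679--A681.

\bibitem{mcdiarmid} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in combinatorics, 1989, London Math. Soc. Lecture Note Ser., vol.~141, Cambridge University Press, 1989, pp.~148--188.

\bibitem{MilmanSchechtman} V.~D. Milman and G.~Schechtman, \emph{Asymptotic theory of finite dimensional normed spaces}, Lecture Notes in Math., vol.~1200, Springer, Berlin, 1986.

\bibitem{ollivier} Y.~Ollivier, \emph{Ricci curvature of Markov chains on metric spaces}, J. Funct. Anal. \textbf{256} (2009), 810--864.

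\bibitem{schechtman} G.~Schechtman, \emph{L\'evy type inequality for a class of finite metric spaces}, Martingale theory in harmonic analysis and Banach spaces, Lecture Notes in Math., vol.~939, Springer, Berlin, 1982, pp.~211--215.

\bibitem{Schneider} F.~M. Schneider, \emph{Concentration of invariant means and dynamics of chain stabilizers in continuous geometries}, Geom. Funct. Anal. \textbf{33} (2023), 1608--1681; arXiv:2204.09427.

\bibitem{vovk} V.~Vovk, \emph{Hoeffding's inequality in game-theoretic probability}, preprint (2007), arXiv:0708.2502.

\end{thebibliography}

\end{document}
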